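\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rems}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{Path-wise solutions of L\'evy-driven equations:\\ Lipschitz vector fields and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$Y_t=a+\int_0^t f(Y)\,dX$$
along individual sample paths of a L\'evy process $X$. Williams obtained a unique forward and a unique geometric solution when $X$ has finite $p$-variation and $f\in\lip(\alpha)$, $\alpha>p$. We prove that $\alpha=1$ suffices for the forward solution, for every L\'evy process. It also suffices for the geometric solution if $X$ is symmetric, or stable, or has a non-degenerate Gaussian part. No ellipticity is required of $f$.

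For other processes the geometric solution can need more. When the equation is driven by time and by two or more independent copies of an arbitrary real L\'evy process, we compute from the characteristic exponent $\psi$ the critical value of $\alpha$ for uniqueness, and the critical value for a H\"older continuous flow. The latter is the larger of $1$ and the growth exponent of $|\im\psi|/\sqrt{1+\re\psi}$.
\end{abstract}

\section*{Introduction}

This paper concerns the integral equation
\begin{equation}\label{e.1}
Y_t=a+\int_0^t f(Y)\,dX,\qquad a\in\R^n,
\end{equation}
where $X$ is a L\'evy process. The equation is solved separately for each sample path, so solutions are not assumed to be adapted.

Building on Young \cite{young} and Lyons \cite{lyons}, Williams \cite{wil} introduced two kinds of path-wise solution. A forward solution jumps as in It\^o's calculus, and a geometric solution follows an integral curve of $f$ across each jump. He proved that both exist and are unique if $X$ has finite $p$-variation and $f\in\lip(\alpha)$ for some $\alpha>p$. Friz and Shekhar \cite{fs}, Chevyrev \cite{chev}, Chevyrev and Friz \cite{cf} and Friz and Zhang \cite{fz} developed this into a general theory of rough paths with jumps. Their uniqueness theorems also need more than $p$ derivatives.

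For continuous paths Davie \cite{davie} reached $\alpha=p$, and $\alpha=2$ for Brownian motion. He showed that for a \emph{fixed} $f\in\lip(\alpha)$, $\alpha>1$, the Brownian It\^o equation almost surely has a unique rough path solution; see Lyons and Yang \cite{ly} for continuous local martingales. Priola \cite{priola} proved path-by-path uniqueness for additive L\'evy noise. For geometric solutions there is an obstacle even among adapted processes, since the It\^o form of the equation has a drift which is less regular than $f$. The standard theorem of Kurtz, Pardoux and Protter \cite{kpp} assumes that both $f$ and $Df\,f$ are Lipschitz.

We ask how much regularity a fixed $f$ really needs. The simplest possible answer is that Lipschitz continuity is always enough. Theorem \ref{t.main} shows that this is correct for forward solutions. It is also correct for geometric solutions in a large class of processes, and in general only the asymmetric part of the L\'evy measure can call for more. Theorem \ref{t.crit} shows that the answer is wrong for some processes. It finds the exact critical exponent for every equation driven by time and at least two independent identically distributed noises. This exponent can be anything between $1$ and the variation index of $X$.

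The main tool is an $L^2$ energy inequality for the generator of the equation, lifted to the tangent bundle. Energy estimates for diffusions with irregular coefficients, and the lifting to the tangent bundle, are familiar from Le Bris and Lions \cite{ll2,ll1}. The work here lies in the jump part of the generator. We pass from a H\"older continuous flow to path-wise uniqueness by the telescoping argument of Davie \cite{davie} and Shaposhnikov \cite{shap}. Rapidly oscillating vector fields also appear in Davie's counterexamples. His Brownian example is fitted to the sample path, whereas our vector field is deterministic.

Section \ref{s.1} treats Lipschitz vector fields and Section \ref{s.2} describes the critical exponent. The energy inequalities and the counterexample are proved in Section \ref{s.3}. The appendix shows that the geometric solutions form a flow of homeomorphisms.

\section{Discontinuous processes - Lipschitz vector fields}\label{s.1}

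We work on the time interval $[0,1]$. The process $X$ takes values in $\R^d$ and has L\'evy measure $\nu$ and Gaussian part $\sum_i\sigma_iB^i$, where the $B^i$ are independent real Brownian motions. We write $X_{s,t}=X_t-X_s$. A map $f:\R^n\to\R^{n\times d}$ is in $\lip(1)$ if it is bounded and Lipschitz. It is in $\lip(\alpha)$, $1<\alpha\le2$, if in addition $Df$ is $(\alpha-1)$-H\"older. Put $V_x(y)=f(y)x$, and let $e^{V_x}$ be the time-one flow of this vector field. The jump rule is
\begin{equation}\label{e.jump}
Y_t=J_{\Delta X_t}(Y_{t-}),\qquad
J_x(y)=\begin{cases}y+V_x(y)&\text{(forward)},\\ e^{V_x}y&\text{(geometric)}.\end{cases}
\end{equation}

Solutions are defined in Subsection \ref{ss.def}. We call \eqref{e.1} \emph{well posed} if the following statements hold outside a single null set.
\begin{itemize}
\item For every $a\in\R^n$ there is exactly one solution $Y^a$.
\item The map $a\mapsto Y^a$ is locally $\gamma$-H\"older in the uniform norm, for every $\gamma<1$.
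\item Whenever Young's or Lyons' theory gives a meaning to \eqref{e.1}, the path $Y^a$ is also the unique solution in that sense.
\end{itemize}

\begin{thm}\label{t.main}
{\rm(i)} For every L\'evy process $X$ and every $f\in\lip(1)$, the forward equation is well posed.

{\rm(ii)} Let $1\le\alpha\le2$ and $f\in\lip(\alpha)$. Suppose that $X$ is a finite sum of independent L\'evy processes, each of which has one of the following properties:
\begin{enumerate}
\item[\rm(a)] $\nu$ is symmetric;
\item[\rm(b)] $\int_0^1\nu\{x:rx\in E\}\,dr\le K\nu(E)$ for some $K$ and all Borel $E\subset\R^d\setminus\{0\}$;
\item[\rm(c)] $\nu$ is carried by the linear span of the $\sigma_i$;
\item[\rm(d)] $\int_{|x|\le1}|x|^\alpha\,\nu(dx)<\infty$.
\end{enumerate}
Then the geometric equation is well posed. Almost surely $a\mapsto Y^a_t$ is a homeomorphism of $\R^n$ for every $t$.
\end{thm}

In the forward case we always take $\alpha=1$.

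\begin{rems}
1. Property (b) holds with $K=1$ for self-decomposable processes, and so for all stable processes, however asymmetric. Indeed their L\'evy measures have radial densities $h(r)/r$ with $h$ decreasing \cite[Theorem 15.10]{sato}, and $\int_r^\infty h(s)s^{-2}ds\le h(r)/r$.

2. Let $\check\nu$ be the reflection of $\nu$. Writing $\nu=\nu\wedge\check\nu+(\nu-\check\nu)^+$, we see that (ii) applies to any L\'evy process with
$$\int_{|x|\le1}|x|^\alpha\,|\nu-\check\nu|(dx)<\infty .$$
This always holds for $\alpha=2$, and it holds for $\alpha=p$ if $X$ has finite $p$-variation.

3. Peano's example, with $X_t=t$, shows that the theorem does not extend to H\"older exponents below one. The null set must be allowed to depend on $f$, by Davie's example \cite[Section 4]{davie}.

4. The proof gives $Y^a$ as the limit in probability of the solutions for $f_k$, whenever $f_k\in C_b^\infty$ is bounded in $\lip(\alpha)$ and converges uniformly to $f$.
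\end{rems}

\subsection{Forward and geometric solutions}\label{ss.def}

The deterministic theories give a meaning to \eqref{e.1} in two regimes.
\begin{itemize}
\item[(Y)] $X$ has finite $p$-variation for some $p\in[1,2)$. Put $E_{s,t}(y)=f(y)X_{s,t}$ and $\omega_X(s,t)=\|X\|^p_{p,[s,t]}$.
\item[(R)] $\alpha>1$. Fix $p\in(2,1+\alpha)$. Let $\XX$ be the iterated integral of $X$, in the It\^o sense in the forward case and in the Marcus sense in the geometric case. It has finite $(p_0/2)$-variation for every $p_0>2$ \cite{wil,fs}. Put
$$E_{s,t}(y)=f(y)X_{s,t}+(Df\,f)(y)\XX_{s,t},\qquad \omega_X(s,t)=\|X\|^p_{p,[s,t]}+\|\XX\|^{p/2}_{p/2,[s,t]}.$$
\end{itemize}
We use Davie's formulation. A \emph{classical} forward solution is a c\`adl\`ag path which satisfies \eqref{e.jump} and
\begin{equation}\label{e.davie}
|Y_{s,t}-E_{s,t}(Y_s)|\le\omega(s,t)^\theta
\end{equation}
for some $\theta>1$ and some super-additive $\omega$. For a classical geometric solution one inserts fictitious time as in \cite{wil}, crosses the jumps of $X$ linearly, imposes \eqref{e.davie} with a continuous $\omega$, and then deletes the fictitious time. The result again satisfies \eqref{e.jump} and \eqref{e.davie}. We use two known facts.
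\begin{itemize}
\item[(F1)] For $f\in C_b^\infty$, classical solutions are unique and form a flow $\phi_{s,t}(y)$ which is smooth in $y$. They agree almost surely with the solutions of the It\^o and Marcus equations respectively \cite{wil,fz,cf,kun}.
\item[(F2)] These solutions satisfy \eqref{e.davie} with $\omega=C\omega_X$. Here $\theta$ depends only on $p$ and $\alpha$, and $C$ depends on $f$ only through the dimensions and $\|f\|_{\lip(\alpha)}$. In the geometric case the same bound holds for every classical solution and every $f\in\lip(\alpha)$.
\end{itemize}
Fact (F2) is \cite[Lemmas 2.4(a), 3.4(a), Remarks 1, 3]{davie}. The two lemmas concern Euler schemes and do not need continuity of $\omega$; in the forward case the schemes converge by \cite{fz}. In the geometric case, crossing the jumps changes $\omega_X$ by at most a constant factor \cite{wil,chev}.

Suppose that $f_k\to f$ uniformly, with bounded $\lip(\alpha)$ norms. By (F2), limits of classical solutions for $f_k$ are classical solutions for $f$. In the geometric case such limits exist along subsequences, by the Arzel\`a--Ascoli theorem.

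If $f$ is only Lipschitz and (Y) fails, then $E_{s,t}$ is not available. We replace it by the second Picard iterate. For $y\in\R^n$ let $g(x)=f(y+f(y)x)$. For a stopping time $s$ we put, in the forward case,
$$\Xi_{s,t}(y)=\int_s^t g(X_{s,u-})\,dX_u .$$
In the geometric case we add the Marcus correction
$$\frac12\sum_i\int_s^t\partial_{\sigma_i}g(X_{s,u})\sigma_i\,du+\sum_{s<u\le t}\int_0^1\big(g(X_{s,u-}+r\Delta X_u)-g(X_{s,u-})\big)\Delta X_u\,dr .$$
The directional derivative exists almost surely for almost every $u$, since $X$ has an independent Gaussian component along $\sigma_i$. We shall see that $\Xi$ has a version which is continuous in $y$. Like the L\'evy area, it is fixed once, before any equation is solved.

Let $\pi_m$ be the partition of $[0,1]$ by the multiples of $4^{-m}$ and the times at which $|\Delta X|>2^{-m}$. Put $\Pi=\bigcup_m\pi_m$. Throughout, $\delta$ denotes $2^{-m}$.

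\begin{defn}\label{d.sol}
A c\`adl\`ag path $Y$ with $Y_0=a$ is a \emph{solution} of \eqref{e.1} if it satisfies \eqref{e.jump} and, for some $q<1$,
$$\sup_m\sum_{[s,t]\in\pi_m}|Y_{t-}-Y_s-\Xi_{s,t-}(Y_s)|^q<\infty .$$
\end{defn}

\subsection{Construction of the flow}

With probability as close to one as we like, $X$ agrees on $[0,1]$ with the process obtained by deleting all jumps above a fixed size. Deleting them preserves (a)--(d). So we assume that the jumps are bounded, and write
$$X_t=bt+\sum_i\sigma_iB^i_t+\int x\,\tilde N_t(dx).$$
For smooth $f$ both equations have the It\^o form
\begin{equation}\label{e.ito}
dY=\mathsf b(Y)\,dt+\sum_iV_{\sigma_i}(Y)\,dB^i+\int\big(J_x(Y_-)-Y_-\big)\tilde N(dt,dx).
\end{equation}
Here $\|\mathsf b\|_\infty\le C$ and $\|J_x-\mathrm{id}\|_{\lip(1)}\le C|x|$, where $C$ depends on $f$ only through $\|f\|_{\lip(1)}$. In the geometric case this norm does not control $D\mathsf b$.

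Let $X^\delta$ be obtained from $X$ by deleting the jumps larger than $\delta$ and rescaling space by $\delta^{-1}$ and time by $\delta^{-2}$. Thus $X_t=\delta X^\delta_{t/\delta^2}$ for $t<\tau_m$, where $\tau_m$ is the minimum of $\delta^2$ and the time of the first deleted jump. The process $X^\delta$ has the same $\sigma_i$ as $X$, jumps of size at most one, and drift at most $|b|+\int|x|^2d\nu$. Its L\'evy measure has second moment at most $\int|x|^2d\nu$. Properties (a)--(d) are inherited with the same constants.

Write $\phi_t=\phi_{0,t}$, and for a ball $B$ put
$$[\phi]_{\gamma,B}=\sup_{y\ne y'\in B}\ \sup_{t\le1}\frac{|\phi_t(y)-\phi_t(y')|}{|y-y'|^\gamma}.$$

\begin{propn}\label{p.flow}
Let $X$ be as in Theorem \ref{t.main}, with bounded jumps. Let $f\in C_b^\infty$ with $\|f\|_{\lip(\alpha)}\le L$. For all $\gamma<1$ and $j\ge1$,
$$\E\,[\phi]_{\gamma,B}^j\le C,$$
where $C$ depends on $f$ only through $n$ and $L$, and on $B$ only through its radius. If $\alpha=1$, one constant serves for all the processes $X^\delta$.
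\end{propn}

The proof is given in Section \ref{s.3}. We first deduce stability in $f$. Let $f,f'$ be as in the proposition, and put $\eta=\|f-f'\|_\infty^{1/\alpha}$. Consider the vector field
$$(y,\lambda)\longmapsto\big(f(y)+\sin(\lambda/\eta)(f'-f)(y),\,0\big)$$
on $\R^{n+1}$. By interpolation $\|D(f'-f)\|_\infty\le C\eta^{\alpha-1}$, so this field has $\lip(\alpha)$ norm at most $C(L)$. Comparing $\lambda=0$ with $\lambda=\pi\eta/2$ gives
\begin{equation}\label{e.stab}
\Big\|\sup_{y\in B}\sup_{t\le1}|\phi^f_t(y)-\phi^{f'}_t(y)|\Big\|_{L^j}\le C\|f-f'\|_\infty^{1/(2\alpha)} .
\end{equation}

Now let $f\in\lip(\alpha)$, and let $f_k\in C^\infty_b$ converge to it uniformly with bounded $\lip(\alpha)$ norms. The points of $\Pi$ are given by countably many stopping times. By \eqref{e.stab} and the strong Markov property, a subsequence of $\phi^{f_k}_{s,t}(y)$ converges almost surely for every $s\in\Pi$, uniformly in $t$ and locally uniformly in $y$. Call the limit $\phi_{s,t}(y)$. It does not depend on the sequence $f_k$. It obeys the jump rule and the bound of Proposition \ref{p.flow}, and
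$$\phi_{u,t}\circ\phi_{s,u}=\phi_{s,t}\qquad(s\le u\le t,\quad s,u\in\Pi).$$

For smooth $f$, the quantity $\Xi_{s,t}(y)$ is the last component of the solution of
\begin{equation}\label{e.aux}
dz=\vartheta(A)\,dX,\qquad dA=0,\qquad dw=f(z)\,dX,
\end{equation}
started at time $s$ from $(y,f(y),0)$. Here $\vartheta\in C_c^\infty$ is the identity on a large ball. Hence $\Xi^{f_k}$ converges in the same way, to a limit with the same H\"older bounds in $y$.

This limit is a version of $\Xi$. To check this, fix $y$ and take $s=0$. The corresponding functions $g_k$ are uniformly Lipschitz, and $|g_k-g|(x)\le\epsilon_k(1+|x|)$ with $\epsilon_k\to0$. So the It\^o integrals converge, and the sums over jumps converge because their terms are $O(|\Delta X_u|^2)$. Finally let $h=\partial_{\sigma_i}(g_k-g)\sigma_i$, which is bounded uniformly in $k$. Gaussian integration by parts gives
$$\E\big|\E[h(X_v)\mid\mathcal F_u]\big|\le C\epsilon_k(v-u)^{-1/2},\qquad u<v,$$
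and therefore $\E|\int_0^th(X_u)du|^2\le C\epsilon_k$.

In the regimes (Y) and (R) we apply (F2) to $f_k$ and to \eqref{e.aux}, and let $k\to\infty$. This gives, for $s\in\Pi$, $t\ge s$ and all $y$,
\begin{equation}\label{e.cons}
|\phi_{s,t}(y)-y-E_{s,t}(y)|+|\Xi_{s,t}(y)-E_{s,t}(y)|\le C\omega_X(s,t)^\theta .
\end{equation}
It follows that every classical solution satisfies Definition \ref{d.sol}. Moreover $\phi_t(a)$, as a limit of classical solutions, is classical. It remains to show that $\phi_t(a)$ is the unique solution in the sense of Definition \ref{d.sol}.

\subsection{Estimates along the partitions}

\begin{lem}\label{l.max}
Let $H_m\ge0$ be functionals of the path such that $\E H_m(X)^j\le C_j2^m$ for every $j$. Almost surely, for every $\eta>0$,
$$\#\pi_m=O(\delta^{-2-\eta}),\qquad\max_{s\in\pi_m}H_m(X_{s+\cdot}-X_s)=O(\delta^{-\eta}).$$
\end{lem}

\begin{proof}
We have $\E\#\pi_m\le1+4^m+\nu\{|x|>\delta\}\le C4^m$. By the strong Markov property, $\E\sum_{s\in\pi_m}H_m(X_{s+\cdot}-X_s)^j\le C_j8^m$. Take $j$ large and apply the Borel--Cantelli lemma.
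\end{proof}

\begin{lem}\label{l.local}
Almost surely, for every ball $B$, every $\gamma<1$ and every $\eta>0$, there is a finite $C$ such that for all $m$ and all $[s,t]\in\pi_m$,
\begin{equation}\label{e.cell}
[\phi_{s,\cdot}]_{\gamma,B}\le C\delta^{-\eta},\qquad\sup_{y\in B}\ \sup_{s\le u<t}|\phi_{s,u}(y)-y|\le C\delta^{1-\eta}.
\end{equation}
Furthermore, for some $q<1$,
\begin{equation}\label{e.rem}
\sup_m\sum_{[s,t]\in\pi_m}\sup_{y\in B}|\phi_{s,t-}(y)-y-\Xi_{s,t-}(y)|^q<\infty .
\end{equation}
\end{lem}

\begin{proof}
The first bound in \eqref{e.cell} follows from Proposition \ref{p.flow} and Lemma \ref{l.max}. If $\alpha>1$, then \eqref{e.rem} follows from \eqref{e.cons}. For the remaining assertions we show that, for each $y$ and $j$,
\begin{align}
\Big\|\sup_{t<\tau_m}|\phi_t(y)-y|\Big\|_{L^j}&\le C\delta,\label{e.l1}\\
\Big\|\sup_{t<\tau_m}|\phi_t(y)-y-\Xi_{0,t}(y)|\Big\|_{L^j}&\le C\delta^{9/4}\qquad\text{if }\alpha=1,\label{e.l2}
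\end{align}
with $C$ independent of $y$. Suppose this is done. Take a $\delta^5$-net of $B$, use a large $j$ on the net, and use the $\frac12$-H\"older bounds for $\phi$ and $\Xi$ between its points. Then both estimates hold with a supremum over $B$ inside the norm, at the cost of a factor $\delta^{-\eta}$. Lemma \ref{l.max} now gives the second bound in \eqref{e.cell}, and \eqref{e.rem} for every $q>8/9$.

By Fatou's lemma it is enough to prove \eqref{e.l1} and \eqref{e.l2} for smooth $f$. Put $A=f(y)$ and $G(u)=\delta^{-1}(f(y+\delta u)-A)$. For $i=0,1$ let
$$du^i=\big(A+i\delta G(u^i)\big)dX^\delta,\qquad dw^i=G(u^i)\,dX^\delta,\qquad u^i_0=w^i_0=0 .$$
For $\delta^2t<\tau_m$ we have
$$\phi_{\delta^2t}(y)-y=\delta u^1_t=\delta AX^\delta_t+\delta^2w^1_t,\qquad\Xi_{0,\delta^2t}(y)=\delta AX^\delta_t+\delta^2w^0_t .$$
The fields $A+i\delta G$ are bounded in $\lip(1)$, and $|G(u)|\le L|u|$, $|DG|\le L$. By the It\^o form of the equations and the Burkholder inequalities, all moments of $\sup_{t\le1}(|u^i_t|+|w^i_t|)$ are bounded uniformly in $\delta$. This proves \eqref{e.l1}.

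Let $R=\delta^{-1/6}$ and $G_R(u)=G(u)\chi(u/R)$, where $\chi\in C_c^\infty$ equals one on the unit ball. The fields
$$F^i(u,w)=\big(A+i\delta G_R(u),\,R^{-1}G_R(u)\big)$$
are bounded in $\lip(1)$, and $\|F^1-F^0\|_\infty\le C\delta R$. The solution for $F^i$ equals $(u^i,w^i/R)$ unless $\sup|u^i|>R-C$. The probability of that event decays faster than any power of $\delta$. So \eqref{e.stab}, applied to $X^\delta$, gives
$$\Big\|\sup_{t\le1}|w^1_t-w^0_t|\Big\|_{L^j}\le CR(\delta R)^{1/2}+C\delta\le C\delta^{1/4}.\qedhere$$
\end{proof}

The next lemma removes the factor $\delta^{-\eta}$ from the H\"older bound.

\begin{lem}\label{l.unif}
Almost surely, for every ball $B$ and every $\gamma<1$ there is $r_0>0$ such that
$$|\phi_{u,t}(y)-\phi_{u,t}(y')|\le|y-y'|^\gamma$$
for all $u\in\Pi$, $t\in[u,1]$ and $y,y'\in B$ with $|y-y'|\le r_0$.
\end{lem}

\begin{proof}
We may assume $u<1$. Choose $m$ with $\delta/2<|y-y'|\le\delta$, and $[s,v]\in\pi_m$ with $s\le u<v$. For large $m$, \eqref{e.cell} shows that $z\mapsto y+z-\phi_{s,u}(z)$ maps the closed unit ball about $y$ into itself. By Brouwer's theorem $y=\phi_{s,u}(z)$ for some $z$ in that ball. For $u\le t<v$ it follows that
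$$|\phi_{u,t}(y)-y|=|\phi_{s,t}(z)-\phi_{s,u}(z)|\le C\delta^{1-\eta}.$$
The same holds for $y'$. The maps $J_x$ are uniformly Lipschitz, so the two trajectories stay within $C\delta^{1-\eta}$ of each other up to and including time $v$. By the first bound in \eqref{e.cell} they stay within $C\delta^{(1-\eta)^2-\eta}$ afterwards. Now take $\eta$ small.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a sample path for which the preceding statements hold. By the flow property and \eqref{e.rem}, $t\mapsto\phi_t(a)$ is a solution for every $a$. We have already seen that it is locally H\"older in $a$.

Let $Y$ be any solution started at $a$. It is bounded. For $[u,v]\in\pi_m$ put $e_{u,v}=|Y_v-\phi_{u,v}(Y_u)|$. Both paths obey \eqref{e.jump}, so
$$e_{u,v}\le C|Y_{v-}-\phi_{u,v-}(Y_u)| .$$
By Definition \ref{d.sol} and \eqref{e.rem}, there is $q<1$ with $\sup_m\sum e_{u,v}^q<\infty$.

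We also have $\max e_{u,v}\to0$. Indeed $Y$ is c\`adl\`ag and its jumps inside the intervals of $\pi_m$ are $O(\delta)$, so its largest oscillation over an interval $[u,v)$ tends to zero. The same is true of $\phi_{u,\cdot}(Y_u)$, by \eqref{e.cell}.

Let $t\in\Pi$ and $q<\gamma<1$. For large $m$, Lemma \ref{l.unif} gives
\begin{equation}\label{e.tele}
|Y_t-\phi_t(a)|\le\sum_{[u,v]\in\pi_m,\ v\le t}\big|\phi_{v,t}(Y_v)-\phi_{v,t}(\phi_{u,v}(Y_u))\big|\le\sum e_{u,v}^\gamma .
\end{equation}
The right side tends to zero. Hence $Y_t=\phi_t(a)$ on $\Pi$, and everywhere by right continuity. The homeomorphism property is proved in Appendix \ref{app}.
\end{proof}

\section{Discontinuous processes - the critical exponent}\label{s.2}

We now show that some hypothesis is needed in Theorem \ref{t.main}(ii), and find the exact one for independent identically distributed noises. Let
\begin{equation}\label{e.iid}
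X_t=(t,X^1_t,\dots,X^d_t),\qquad d\ge2,
\end{equation}
where the $X^l$ are independent copies of an arbitrary real L\'evy process, with $\E e^{i\xi X^l_t}=e^{-t\psi(\xi)}$. The first coordinate allows a drift in \eqref{e.1}. For $\xi,R\ge1$ put
$$A_\alpha(\xi)=\frac{|\im\psi(\xi)|}{\xi^\alpha},\qquad
\rho_\alpha(\xi)=\frac{A_\alpha(\xi)^2}{1+A_\alpha(\xi)+\re\psi(\xi)},\qquad
\Gamma_\alpha(R)=\sup_{1\le\xi\le R}\rho_\alpha(\xi).$$
Informally, $\rho_\alpha(\xi)$ is the exponential rate at which a $\lip(\alpha)$ field oscillating at frequency $\xi$ can separate two solutions. It decreases with $\alpha$. Define
$$\kappa=\inf\{\alpha\ge1:\Gamma_\alpha\text{ is bounded}\},\qquad
\kappa_0=\inf\Big\{\alpha\ge1:\liminf_{R\to\infty}\frac{\Gamma_\alpha(R)}{\log R}=0\Big\}.$$
Then $1\le\kappa_0\le\kappa\le2$, and
$$\kappa=\max\Big\{1,\ \limsup_{\xi\to\infty}\frac1{\log\xi}\log\frac{|\im\psi(\xi)|}{\sqrt{1+\re\psi(\xi)}}\Big\}.$$
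In the next theorem $\alpha>1$, and a solution means a classical geometric solution in regime (R).

\begin{thm}\label{t.crit}
Let $X$ be given by \eqref{e.iid}, and let $1<\alpha\le2$.
\begin{enumerate}
\item[\rm(i)] If $\alpha>\kappa_0$ and $f\in\lip(\alpha)$, then almost surely there is exactly one solution from every initial point.
\item[\rm(ii)] If $\alpha<\kappa_0$, there is a deterministic $f\in\lip(\alpha)$ on $\R^6$ for which almost surely two different solutions start from the origin.
\item[\rm(iii)] If $\alpha>\kappa$ and $f\in\lip(\alpha)$, then all the conclusions of Theorem \ref{t.main}{\rm(ii)} hold.
\item[\rm(iv)] If $\alpha<\kappa$, there is a deterministic $f\in\lip(\alpha)$ on $\R^6$ for which, almost surely, either uniqueness fails or $a\mapsto Y^a_1$ is not H\"older continuous of any order at the origin.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{s.3}.

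\begin{eg}
Let $1<\beta<2$, and let $a_k$ be a strictly decreasing sequence of negative powers of two. Let $X^1$ be the compensated jump process with L\'evy measure $\sum_ka_k^{-\beta}\delta_{a_k}$. Its Blumenthal--Getoor index is $\beta$, so \cite{wil} applies for $\alpha>\beta$. We have
$$|\im\psi(\xi)|\le C\sum_ka_k^{-\beta}\min(\xi a_k,\xi^2a_k^2)\le C\xi^\beta .$$
At $\xi=2\pi/a_k$ the jumps $a_1,\dots,a_k$ do not contribute to $\re\psi$. Therefore
$$\im\psi(\xi)\ge2\pi a_k^{-\beta},\qquad\re\psi(\xi)\le Ca_k^{-2}a_{k+1}^{2-\beta}.$$
\begin{enumerate}
\item If $a_{k+1}=a_k^l$ with $l(2-\beta)\ge2$, then $\kappa_0=\kappa=\beta$. For this process the exponent in Williams' theorem cannot be lowered for geometric solutions, although the forward solution is unique for each Lipschitz $f$.
\item Add to the process in 1 an independent symmetric stable process of index $\beta'<\beta$. The Blumenthal--Getoor index is still $\beta$, but now $\kappa_0=\kappa=\max(1,\beta-\beta'/2)$.
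\item If $a_{k+1}=2^{-1/a_k}$, then $\kappa=\beta$. For $R=a_{k+1}^{(\beta-2)/2}$ we have $\Gamma_1(R)\le Ca_k^{1-\beta}=o(\log R)$, so $\kappa_0=1$. Thus the two critical exponents can differ.
\end{enumerate}
\end{eg}

Theorem \ref{t.crit} makes no assertion at the critical values themselves. For processes not of the form \eqref{e.iid} we have only the sufficient conditions of Theorem \ref{t.main}(ii).

\section{Proofs of Proposition \ref{p.flow} and Theorem \ref{t.crit}}\label{s.3}

Until Subsection \ref{ss.counter} the jumps of $X$ are bounded. This is harmless in Theorem \ref{t.crit}: deleting large jumps changes $\psi$ by a bounded function, and so changes $1+\Gamma_\alpha$ by a bounded factor.

\subsection{The energy inequality}

Let $\mu$ be a measure with a smooth positive density on a Euclidean space. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Let $U_x$ be smooth compactly supported vector fields, linear in $x$. Let $k_x$ be the divergence of $U_x$ with respect to $\mu$, so that $U_x^*=-U_x-k_x$. Assume that for all $x$,
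\begin{equation}\label{e.k}
|k_x|\le L|x|,\qquad|k_x\circ e^{U_x}-k_x|\le L|x|^\alpha .
\end{equation}
With $T_xu=u\circ e^{U_x}$, the generator of the geometric equation is
$$\cL u=U_bu+\frac12\sum_iU_{\sigma_i}^2u+\int(T_xu-u-U_xu)\,\nu(dx).$$
We seek $\Lambda\ge0$ such that
\begin{equation}\label{e.energy}
\langle\cL u,u\rangle\le\Lambda\|u\|^2\qquad\text{for all real }u\in C_c^\infty .
\end{equation}
Generators add when independent processes are added, so the summands of $X$ can be treated separately.

\begin{lem}\label{l.en1}
Under any of {\rm(a)--(d)}, inequality \eqref{e.energy} holds with $\Lambda$ depending only on $L$ and $X$. It is uniform over the processes $X^\delta$.
\end{lem}

\begin{proof}
Let $\|u\|=1$. The operators
$$S_x=\exp\Big(\frac12\int_0^1k_x\circ e^{rU_x}\,dr\Big)T_x$$
are unitary, $r\mapsto S_{rx}$ is a group with generator $U_x+k_x/2$, and $\|S_x-T_x\|\le C|x|$ on the support of $\nu$. Put
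$$D(x)=\|S_xu-u\|,\qquad\cE=\int D(x)^2\nu(dx),\qquad\mathcal G=\sum_i\|U_{\sigma_i}u\|^2,$$
$$\Theta_x(r)=\langle k_xS_{rx}u,S_{rx}u\rangle=\langle(k_x\circ e^{-rU_x})u,u\rangle,\qquad I(x)=\int_0^1\big(\Theta_x(0)-\Theta_x(r)\big)dr .$$
Since $\frac d{dr}\|T_{rx}u\|^2=-\langle k_xT_{rx}u,T_{rx}u\rangle$, we have
\begin{align*}
\langle T_xu-u-U_xu,u\rangle&=-\tfrac12\|T_xu-u\|^2+\tfrac12(\|T_xu\|^2-1)+\tfrac12\langle k_xu,u\rangle\\
&\le-\tfrac14D(x)^2+C|x|^2+\tfrac12I(x).
\end{align*}
Also $\langle U_bu,u\rangle\le C$ and $\langle U_\sigma^2u,u\rangle=-\|U_\sigma u\|^2-\langle k_\sigma U_\sigma u,u\rangle$. Hence
\begin{equation}\label{e.basic}
\langle\cL u,u\rangle\le C-\tfrac14(\cE+\mathcal G)+\tfrac12\int I\,d\nu .
\end{equation}
It suffices to show that $\int I\,d\nu\le C(1+\cE^{1/2}+\mathcal G^{1/2})$. By unitarity,
$$|\Theta_x(r)-\Theta_x(r')|\le2L|x|\,D\big((r-r')x\big).$$

(a) We have $\Theta_{-x}(r)=-\Theta_x(-r)$, and so
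$$I(x)+I(-x)=\int_0^1\big(\Theta_x(r-1)-\Theta_x(r)\big)dr\le2L|x|D(x).$$
Now apply the Cauchy--Schwarz inequality.

(b) We have $I(x)\le2L|x|\int_0^1D(rx)\,dr$ and $\int\!\int_0^1D(rx)^2\,dr\,\nu(dx)\le K\cE$.

(c) For $x$ in the span of the $\sigma_i$ and $0\le r\le1$,
$$D(rx)\le\|U_xu\|+L|x|\le C|x|(1+\mathcal G^{1/2}).$$
Thus $I(x)\le C|x|^2(1+\mathcal G^{1/2})$.

(d) By \eqref{e.k} and the second formula for $\Theta_x$, we have $I(x)\le L|x|^\alpha$.
\end{proof}

For a real process the term $\int I\,d\nu$ can be analysed one frequency at a time.

\begin{lem}\label{l.en2}
Let $X$ be real with exponent $\psi$, and let $1<\alpha'<\alpha$. Write $U=U_1$ and $k=k_1$. For every $R\ge1$, inequality \eqref{e.energy} holds with
$$\Lambda=C\big(1+\Gamma_{\alpha'}(R)+R^{-1}\|U^2k\|_\infty\big),$$
where $C$ depends only on $L$, $\alpha$, $\alpha'$ and $X$.
\end{lem}

\begin{proof}
If $X$ has a Gaussian part, case (c) applies. So suppose that it has none. Keep the preceding notation, with $\Theta=\Theta_1$. Then
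$$I(x)=\int_0^x\big(\Theta(0)-\Theta(r)\big)dr .$$
Take a Littlewood--Paley decomposition $\Theta=\Theta_{\rm low}+\sum_N\Theta*\eta_N$. Here $N=2,4,8,\dots$, $\eta_N(r)=N\eta(Nr)$, and $\eta$ is an even Schwartz function with $\hat\eta$ supported in $\{\frac12\le|\xi|\le2\}$. The series converges in $C^1_b$, since $\Theta\in C_b^\infty$. The low part has derivative at most $C$, so it contributes at most $C$ to $\int I\,d\nu$. Write $\Theta^N=\Theta*\eta_N$, and let $I_N$ be its contribution. Since $|I_N|\le C\|(\Theta^N)'\|_\infty\le C\|U^2k\|_\infty/N$, the terms with $2N>R$ contribute at most $C\|U^2k\|_\infty/R$.

Let $2N\le R$. Let $\lambda$ be the minimum of $\re\psi$ on $[N/2,2N]$, attained at $\xi_N$. Note that $\lambda\le CN^2$. We claim that
\begin{equation}\label{e.theta}
\|\Theta^N\|_\infty\le CN^{1-\alpha}\min\big(1,\sqrt{\cE/\lambda}\big),
\end{equation}
where the minimum is read as $1$ if $\lambda=0$. We have $\Theta^N(r)=\langle k^NS_ru,S_ru\rangle$ with $k^N=\int\eta_N(s)\,k\circ e^{sU}ds$. By \eqref{e.k}, $k$ is $(\alpha-1)$-H\"older along the flow of $U$. Hence $\|k^N\|_\infty\le CN^{1-\alpha}$, which gives the first bound in the minimum.

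For the second, write $S_r=\int e^{ir\xi}\,dP(\xi)$ by the spectral theorem. Then $\cE=2\int\re\psi\,d\langle Pu,u\rangle$. Let $\Sigma=\{\re\psi\le\lambda/5\}$ and $u_0=P(\Sigma)u$, so that $\|u-u_0\|^2\le C\cE/\lambda$. The function $r\mapsto\langle kS_ru_0,S_ru_0\rangle$ has Fourier support in the closure of $\Sigma-\Sigma$. Since $\sqrt{\re\psi}$ is even and sub-additive, $\re\psi\le4\lambda/5$ on this set. The set therefore misses the support of $\hat\eta_N$. So $\langle k^NS_ru_0,S_ru_0\rangle=0$, and $|\Theta^N|\le2\|k^N\|_\infty\|u-u_0\|$. This proves \eqref{e.theta}.

We split $I_N$ at $|x|=1/N$. For $|x|\le1/N$ we have $N^2x^2\le C(1-\cos\xi_Nx)$. By Bernstein's inequality, these jumps contribute at most
$$CN\|\Theta^N\|_\infty\,\lambda N^{-2}\le C\sqrt\lambda\,\|\Theta^N\|_\infty .$$
The remaining jumps contribute
$$b_N\Theta^N(0)-\int_{|x|>1/N}\big(\Phi(x)-\Phi(0)\big)\nu(dx),\qquad b_N=\int_{|x|>1/N}x\,\nu(dx),$$
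where $\Phi$ is a primitive of $\Theta^N$. The function $\eta$ has a Schwartz primitive of mean zero. So we may take $\Phi(r)=\langle\tilde kS_ru,S_ru\rangle$ with $\|\tilde k\|_\infty\le CN^{-\alpha}$. Then $|\Phi(x)-\Phi(0)|\le CN^{-\alpha}D(x)$. As $\nu\{|x|>1/N\}\le CN^2$, the integral is at most $CN^{1-\alpha}\cE^{1/2}$ in modulus.

To bound $b_N$, split the formula
$$\im\psi(\xi_N)=-b\xi_N+\int(\xi_Nx-\sin\xi_Nx)\,\nu(dx)$$
at the same place. The small jumps give $O(\lambda)$. Since $\sin^2\le2(1-\cos)$, the integral of $|\sin\xi_Nx|$ over the large jumps is $O(N\sqrt\lambda)$. Thus
$$|b_N|\le C\big(1+\sqrt\lambda+N^{-1}|\im\psi(\xi_N)|\big).$$
With $A=A_{\alpha'}(\xi_N)$, these estimates give
$$|I_N|\le CN^{\alpha'-\alpha}\Big(1+\cE^{1/2}+A\min\big(1,\sqrt{\cE/\lambda}\big)\Big).$$
For every $\epsilon>0$ the bracket is at most $\epsilon\cE+C_\epsilon(1+\min(A,A^2/\lambda))$. Moreover $\min(A,A^2/\lambda)\le1+3\Gamma_{\alpha'}(R)$. Sum over $N$, take $\epsilon$ small, and use \eqref{e.basic}.
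\end{proof}

\subsection{Proof of Proposition \ref{p.flow}}

By translation and Kolmogorov's criterion, it is enough to show for all large $j$ that
\begin{equation}\label{e.two}
\E\sup_{t\le1}|\phi_t(y)-\phi_t(y')|^j\le Ce^{\Lambda}|y-y'|^{j-n-1},\qquad|y|,|y'|\le\tfrac12 .
\end{equation}
In the forward case all coefficients of \eqref{e.ito} are Lipschitz. Then \eqref{e.two} follows, with $\Lambda=0$, from the Burkholder inequalities and Gronwall's lemma.

In the geometric case, $(\phi_t(y),D\phi_t(y)v)$ solves the geometric equation for the vector fields
$$\hat V_x(y,v)=\big(V_x(y),DV_x(y)v\big).$$
Put $\ell=\log(1+|y|^2+|v|^2)$ and $\mu=e^{-M\ell}dy\,dv$, with $M=j+n+1$. Then $|v|^j\in L^2(\mu)$. Let $\chi:\R\to[0,1]$ be smooth, equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. For a large number $Q$ let $U_x=\chi(\ell-Q)\hat V_x$. Its divergence with respect to $\mu$ is
\begin{equation}\label{e.div}
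k_x=\chi(\ell-Q)\big(2\dv V_x-M\hat V_x\ell\big)+\chi'(\ell-Q)\hat V_x\ell,
\end{equation}
where
$$\hat V_x\ell=2\,\frac{y\cdot V_x(y)+v\cdot DV_x(y)v}{1+|y|^2+|v|^2}.$$
Thus $|k_x|\le C|x|$. Let $|x|\le1$ and follow $U_x$ for unit time. Then $y$ moves by at most $C|x|$, $v$ moves by at most $C|x||v|$, and $DV_x(y)$ changes by at most $C|x|^\alpha$. So \eqref{e.k} holds with a constant independent of $Q$, and Lemma \ref{l.en1} provides $\Lambda$.

The transition semigroup $P_t$ of the equation with fields $U_x$ preserves $C_c^\infty$ and satisfies $\partial_tP_tu=\cL P_tu$ \cite{kun}. By \eqref{e.energy}, $\|P_tu\|\le e^\Lambda\|u\|$ for $t\le1$. Let $u$ increase to $|v|^j$, then let $Q\to\infty$ and use Fatou's lemma. Restricting to $|y|,|v|\le1$ gives
$$\E\int_{|y|\le1}|D\phi_t(y)|^j\,dy\le Ce^\Lambda .$$
Put $Z_t=\phi_t(y)-\phi_t(y')$ and $r=|y-y'|$. By Morrey's inequality, $\E|Z_t|^j\le Ce^\Lambda r^{j-n}$ for each $t\le1$.

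It remains to bring the supremum over $t$ inside. In \eqref{e.ito} the martingale coefficients are Lipschitz and the drift is bounded. So on any interval $[s,t]$ of length at most $r$, the Burkholder inequalities and Gronwall's lemma give
$$\E\sup_{[s,t]}|Z|^j\le C\big(\E|Z_s|^j+r^j\big).$$
Summing over at most $2/r$ such intervals proves \eqref{e.two}.\qed

\subsection{Proof of Theorem \ref{t.crit}(i) and (iii)}

For (iii), choose $\alpha'\in(\kappa,\alpha)$ and let $R\to\infty$ in Lemma \ref{l.en2}. This gives \eqref{e.energy} for each $X^l$, with $\Lambda$ depending on the vector fields only through $L$. Hence Proposition \ref{p.flow} holds for $X$, and likewise for $-X$. When $\alpha>1$, Section \ref{s.1} and the appendix use (a)--(d) only through that proposition. This proves (iii).

For (i), solutions exist by (F2). Choose $\alpha'\in(\kappa_0,\alpha)$. Let $f_\epsilon$ be the mollification of $f$ at scale $\epsilon=\delta^{3/(\alpha-1)}$, and let $\phi^\epsilon$ be its flow. We have $\|D^2f_\epsilon\|_\infty\le C\epsilon^{-1}$ and $\|D^3f_\epsilon\|_\infty\le C\epsilon^{-2}$. Differentiating \eqref{e.div} twice along $U_x$ gives $\|U_x^2k_x\|_\infty\le C\epsilon^{-2}$ for $|x|=1$, uniformly in $Q$. By Lemma \ref{l.en2}, estimate \eqref{e.two} holds for $\phi^\epsilon$ with
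$$\Lambda=C_j\big(1+\Gamma_{\alpha'}(\epsilon^{-2})\big).$$
Since $\alpha'>\kappa_0$ and $\Gamma_{\alpha'}$ is increasing, there is an infinite set of $m$ along which $\Gamma_{\alpha'}(\epsilon^{-2})=o(m)$. We consider only these $m$. Kolmogorov's criterion and Lemma \ref{l.max} give, almost surely, for all $B$, $\gamma<1$ and $\eta>0$,
\begin{equation}\label{e.sparse}
\max_{s\in\pi_m}[\phi^\epsilon_{s,\cdot}]_{\gamma,B}=O(\delta^{-\eta}).
\end{equation}

All moments of $\sup_{t<\tau_m}(\delta^{-1}|X_t|+\delta^{-2}|\XX_{0,t}|)$ are bounded, by the Burkholder inequalities for $X^\delta$. By Lemma \ref{l.max} and Chen's relation, $|X_{s,t}|+|\XX_{s,t}|^{1/2}=O(\delta^{1/2})$ whenever $u\le s\le t<v$ and $[u,v]\in\pi_m$. Interpolating with the $p_0$-variation, where $2<p_0<p$, we find $c\in(0,1)$ such that
$$\sum_{[u,v]\in\pi_m}\omega_X(u,v-)^\theta=O(\delta^c).$$

Let $Y$ be a solution started at $a$, and put $e_{u,v}=|Y_v-\phi^\epsilon_{u,v}(Y_u)|$. By (F2) and the jump rule,
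$$e_{u,v}\le C\omega_X(u,v-)^\theta+C\epsilon^{\alpha-1}.$$
Hence $\sum e_{u,v}=O(\delta^c)$. Telescope as in \eqref{e.tele}, using \eqref{e.sparse} and H\"older's inequality. For $t\in\Pi$ this gives
$$|Y_t-\phi^\epsilon_t(a)|\le C\delta^{-\eta}(\#\pi_m)^{1-\gamma}\delta^{c\gamma}.$$
The right side tends to zero if $\gamma$ is close to one and $\eta$ is small. So all solutions started at $a$ agree on $\Pi$, and hence everywhere.\qed

\subsection{Proof of Theorem \ref{t.crit}(ii) and (iv)}\label{ss.counter}

Choose $\alpha'>\alpha$ with $\alpha'<\kappa$, and with $\alpha'<\kappa_0$ in case (ii). Put $\epsilon=\alpha'-\alpha$. Since $\kappa>1$, there is no Gaussian part. The function $\rho_{\alpha'}$ is continuous and unbounded. For large $k$ let $\xi_k$ be the least $\xi\ge1$ with $\rho_{\alpha'}(\xi)=2^k$. Then
\begin{equation}\label{e.xi}
2^k\le A_{\alpha'}(\xi_k)\le C\xi_k,\qquad2^k\re\psi(\xi_k)\le A_{\alpha'}(\xi_k)^2 .
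\end{equation}
In case (ii), $\Gamma_{\alpha'}(R)\ge c\log R$ for large $R$. Since $\Gamma_{\alpha'}(\xi_{k+1})=2^{k+1}$, this gives
\begin{equation}\label{e.dense}
\log\xi_{k+1}\le C2^k .
\end{equation}

\emph{The vector field.} Let $\chi_k$ be smooth, supported inside $[\frac1{k+1},\frac1k]$ and equal to one on the middle third of this interval, with $j$th derivative $O(k^{2j})$. Let $\zeta=e^{2\pi i/3}$. In the variables $(s,w,z_1,z_2,z_3,v)$ consider
\begin{align*}
ds&=dt,\qquad dw=dX^1-dX^2,\qquad dv=\sum_{l=1}^3\tanh z_l\,dt,\\
dz_l&=\tanh v\,dt+\sum_k\chi_k(s)\,\xi_k^{-\alpha}\tanh(\xi_kz_l)\,\re\big(i\zeta^le^{i\xi_kw}\big)\,dX^1 .
\end{align*}
By \eqref{e.xi}, the derivatives of order $j\le2$ of the $k$th term are $O(\xi_k^{j-\alpha})$. The terms have disjoint supports. So the system defines a field $f\in\lip(\alpha)$. The smooth fields $f_K$, obtained by keeping the terms $k\le K$, converge to $f$ uniformly with bounded $\lip(\alpha)$ norms. With $W=X^1-X^2$, the path $(t,W_t,0,0,0,0)$ is a solution from the origin.

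\emph{The oscillating integral.} Fix a large $k$, and write $\xi=\xi_k$ and $\lambda=2\re\psi(\xi)$. Thus $\E e^{i\xi W_t}=e^{-\lambda t}$. Let $H_t$ be the geometric integral $i\xi^{1-\alpha}\int_0^te^{i\xi W}dX^1$. The processes $X^1$ and $X^2$ have no common jumps, so the L\'evy--It\^o decomposition gives
$$H_t=\xi^{-\alpha}\big(M_t-\psi(\xi)F_t\big),\qquad F_t=\int_0^te^{i\xi W_u}du,$$
where $M_t=\int_0^t\!\int e^{i\xi W_{u-}}(e^{i\xi x}-1)\tilde N^1(du,dx)$. For $t\le1$ we have $\E|\xi^{-\alpha}M_t|^2=\xi^{-2\alpha}\lambda t\le C$. Also
$$\E|F_t|^2=2\int_0^t(t-u)e^{-\lambda u}du\ge\frac{ct^2}{1+\lambda t},\qquad\E|F_t|^4\le\frac{Ct^4}{(1+\lambda t)^2}.$$
The last bound is clear when $\lambda t\le1$. Otherwise use that $\lambda F_t+e^{i\xi W_t}-1$ is a martingale with jumps at most $2$ and predictable bracket $2\lambda t$, so that its fourth moment is at most $C(\lambda t)^2$. By the Paley--Zygmund inequality, $|F_t|\ge ct/\sqrt{1+\lambda t}$ with probability at least $c$.

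Divide the middle third of $[\frac1{k+1},\frac1k]$ into $k2^k$ blocks of length $3h$. Then $h\asymp k^{-3}2^{-k}$. By \eqref{e.xi}, for large $k$,
$$h\ge\xi^{-3/2},\qquad\frac{\xi^{-\alpha}|\psi(\xi)|\,h}{\sqrt{1+\lambda h}}\ge c\,\xi^\epsilon k^{-3}\ge\xi^{2\epsilon/3}.$$
The modulus $|H_t-H_u|$ depends only on the increments of $X$ in $[u,t]$, and has the law of $|H_{t-u}|$. So there is $c_0>0$, independent of $k$, with
$$\PP\big(|H_t-H_u|\ge2\xi^{\epsilon/2}\big)\ge c_0,\qquad h\le t-u\le3h .$$
Consider the pairs $(u,t)$ with $u$ in the first third and $t$ in the last third of a block. Call the block \emph{good} if $|H_t-H_u|\ge2\xi^{\epsilon/2}$ on a set of such pairs of area at least $c_0h^2/2$. The blocks are good independently, each with probability at least $c_0/2$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely there is $k_0$ such that at least $2^k$ blocks are good for every $k\ge k_0$. Fix such a sample path.

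\emph{Growth of $v$.} Let $K\ge k$, and solve the equation for $f_K$ from $(0,0,0,0,0,v_0)$ with $v_0>0$. Geometric solutions obey the ordinary chain rule. With $H^l=\re(\zeta^lH)$, on $[\frac1{k+1},\frac1k]$ we get
$$d\sinh(\xi z_l)=\sinh(\xi z_l)\,\chi_k\,dH^l+\xi\cosh(\xi z_l)\tanh v\,dt .$$
Variation of constants on the successive intervals shows that $z_l\ge0$ as long as $v>0$. Hence $v$ is non-decreasing and $z_l\ge0$ throughout. On a block which begins at time $t_0$ it also shows that
$$\sinh(\xi z_l(t))\ge\xi\tanh v(t_0)\int_{t_0}^te^{H^l_t-H^l_u}\,du .$$

Suppose the block is good. For one of the three values of $l$, we have $H^l_t-H^l_u\ge\xi^{\epsilon/2}$ on a set of pairs of area at least $c_0h^2/6$. So the last integral is at least $ch\exp(\xi^{\epsilon/2})$ for a set of times $t$ of measure at least $ch$. Over the block, $v$ therefore increases by at least
$$ch\min\big\{\xi^{-1},\ h\exp(\xi^{\epsilon/2})\tanh v(t_0)\big\}.$$
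For large $k$, the value of $v$ at the end of the block is consequently at least $\min\{\xi^{-3},v(t_0)\exp(\xi^{\epsilon/3})\}$. Using $2^k$ good blocks, and increasing $k_0$ if necessary, we obtain
\begin{equation}\label{e.grow}
v\big(\tfrac1k\big)\ge\min\Big\{\xi_k^{-3},\ v\big(\tfrac1{k+1}\big)\exp\big(2^k\xi_k^{\epsilon/3}\big)\Big\},\qquad k_0\le k\le K .
\end{equation}

\emph{Conclusion.} For (iv), take $v_0=\exp(-\xi_k^{\epsilon/3})$ and let $K\to\infty$ along a subsequence. By (F2) and \eqref{e.grow} we obtain a solution for $f$ which starts at distance $\exp(-\xi_k^{\epsilon/3})$ from the origin and has $v(1)\ge\xi_k^{-3}$. This holds for all $k\ge k_0$. If solutions are unique, it rules out H\"older continuity of any order at the origin.

For (ii), \eqref{e.dense} gives $\xi_{k+1}^{-3}\exp(2^k\xi_k^{\epsilon/3})\ge1$ for $k\ge k_0$, after increasing $k_0$ again. Take $v_0=\xi_{K+1}^{-3}$. Downward induction in \eqref{e.grow} gives $v(1)\ge\xi_{k_0}^{-3}$ for every $K\ge k_0$. A subsequential limit is a solution for $f$ from the origin with $v(1)>0$. It differs from the solution with $v\equiv0$.\qed

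\appendix
\section{Homeomorphic flows}\label{app}

We complete the proof of Theorem \ref{t.main}(ii), again with bounded jumps. By \eqref{e.ito} and Proposition \ref{p.flow}, all moments of $\sup_{y\in B}\sup_{t\le1}|\phi_t(y)-y|$ are bounded uniformly over unit balls $B$. The Borel--Cantelli lemma gives $\sup_t|\phi_t(y)-y|=o(|y|)$ as $|y|\to\infty$, almost surely. So every $\phi_t$ is proper, and is onto by Brouwer's theorem.

The reversed process $X_{(1-t)-}-X_1$ has the law of $-X$, so it satisfies the same hypotheses. For smooth $f$ its geometric flow at time one is the inverse of $\phi_1$. This identity passes to the limit by \eqref{e.stab}, and so $\phi_1$ is almost surely injective.

Suppose that $\phi_t(y)=\phi_t(y')$ for some $t<1$. Let $u$ decrease to $t$ in $\Pi$. Then $\phi_u(y)-\phi_u(y')\to0$ and $\phi_1=\phi_{u,1}\circ\phi_u$. Lemma \ref{l.unif} gives $\phi_1(y)=\phi_1(y')$, and hence $y=y'$. Thus every $\phi_t$ is a proper continuous bijection of $\R^n$, and so a homeomorphism.\qed

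\begin{thebibliography}{99}
\bibitem{chev} I. Chevyrev. Random walks and L\'evy processes as rough paths. \emph{Probab. Theory Related Fields} 170 (2018), 891--932.
\bibitem{cf} I. Chevyrev and P. K. Friz. Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.} 47 (2019), 420--463.
\bibitem{davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008); arXiv:0710.0772.
\bibitem{fs} P. K. Friz and A. Shekhar. General rough integration, L\'evy rough paths and a L\'evy--Kintchine-type formula. \emph{Ann. Probab.} 45 (2017), 2707--2765.
\bibitem{fz} P. K. Friz and H. Zhang. Differential equations driven by rough paths with jumps. \emph{J. Differential Equations} 264 (2018), 6226--6301.
\bibitem{kun} H. Kunita. Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms. In \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004, 305--373.
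\bibitem{kpp} T. G. Kurtz, \'E. Pardoux and P. Protter. Stratonovich stochastic differential equations driven by general semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 351--377.
\bibitem{ll1} C. Le Bris and P.-L. Lions. Renormalized solutions of some transport equations with partially $W^{1,1}$ velocities and applications. \emph{Ann. Mat. Pura Appl.} 183 (2004), 97--130.
\bibitem{ll2} C. Le Bris and P.-L. Lions. Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. \emph{Comm. Partial Differential Equations} 33 (2008), 1272--1317.
\bibitem{lyons} T. J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.
\bibitem{ly} T. J. Lyons and D. Yang. On It\^o differential equations in rough path theory. arXiv:1306.2589.
\bibitem{priola} E. Priola. Davie's type uniqueness for a class of SDEs with jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 694--725.
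\bibitem{sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{shap} A. V. Shaposhnikov. Some remarks on Davie's uniqueness theorem. \emph{Proc. Edinb. Math. Soc.} 59 (2016), 1019--1035.
\bibitem{wil} D. R. E. Williams. Path-wise solutions of stochastic differential equations driven by L\'evy processes. \emph{Rev. Mat. Iberoam.} 17 (2001), 295--329.
\bibitem{young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}

\end{document}
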